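\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bN}{{\bf N}}
\newcommand{\br}{{\bf r}}
\newcommand{\bb}{{\bf b}}

\begin{document}

\title[Ballistic viscosity of a trapped Fermi gas]{Ballistic shear viscosity of a
trapped superfluid Fermi gas at unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the effective shear viscosity of ballistic phonons in a harmonically trapped
unitary Fermi gas from the three-phonon transport equation, without a wall model or a
fitted length. The cloud is bounded by a layer that is opaque to phonons, and short rays
refracted into this layer dominate the dissipation. The trap-integrated viscosity is
proportional to $T^4\ln(\omega\tau_0)$, where $\omega$ is the mode frequency and $\tau_0$
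the shear relaxation time at the center. We obtain the coefficient of the logarithm in
closed form for every harmonic trap and every scaling mode, and show that the correction
to the logarithm stays bounded as $\omega\tau_0\to\infty$. In this regime the viscosity to
entropy ratio of the cloud scales as $T^{3/2}\ln(1/T)$ rather than as $T$, and in an
elongated trap the radial breathing and quadrupole modes see viscosities in the ratio
$22/9$.
\end{abstract}

\maketitle

The shear viscosity $\eta$ of a quantum fluid tells us which excitations carry its
momentum and how they lose it. Interest in this coefficient grew with the proposal that
its ratio to the entropy density cannot fall below $1/(4\pi)$ \cite{KSS} (we set
$\hbar=k_B=1$). The Fermi gas at infinite scattering length is one of the few fluids that
come near this value, and scale invariance makes its transport properties universal
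\cite{SchaferTeaney}.

In a harmonic trap the viscosity is inferred from the damping of collective modes or from
the expansion of the cloud \cite{Kinast,Cao,Joseph}. These experiments measure an integral
over the cloud, and they find that it drops in the superfluid phase. A two-fluid analysis
of the expansion data confirms the drop \cite{HouSchafer}. The viscosity of an infinite
phonon gas instead grows as $T^{-5}$ on cooling \cite{Rupak}. Hou and Sch\"afer note that
the superfluid core may be too small for dissipative hydrodynamics to apply
\cite{HouSchafer}.

A finite-size mechanism was proposed earlier by Mannarelli, Manuel and Tolos
\cite{MMT1,MMT2}. They computed the bulk viscosity coefficient for shear, $\eta_{\rm 3ph}$,
due to $1\leftrightarrow2$ phonon processes, and combined its inverse with that of
\be\label{ball}
\eta_{\rm ball}=\frac15\,\rho_{\rm ph}\,c\,a\,,\qquad
\rho_{\rm ph}=\frac{2\pi^2T^4}{45c^5}\,,
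\ee
where $c$ is the speed of sound. Equation (\ref{ball}) is taken over from $^4$He. It treats
the superfluid as uniform, with a wall at a distance $a$ fitted to the data, and it gives
$\eta/s\propto T$. The evaluation of $a$ and the treatment of the trap were left open, and
we know of no later derivation. For the normal gas, the breakdown of hydrodynamics in a
trap has been described by a local frequency-dependent viscosity
\cite{BruunSmith,Schafer2}. For trapped Bose gases, damping by quasiclassical thermal
excitations and the role of the condensate boundary were studied in Refs.~\cite{FSW,FS}.

Here we solve the phonon transport equation in the trap in the ballistic limit. We keep
the refraction of the phonons and let the collision term determine what happens at the
edge. As in Ref.~\cite{MMT1}, we assume a dispersion law $E_p=cp(1+\gamma p^2)$ with
$\gamma>0$. The sign of $\gamma$ at unitarity is not yet settled \cite{Castin}.

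Let us first recall how phonons relax. Three-phonon collisions are almost collinear. They
quickly establish a Bose distribution along each direction $\bn$, and only much later
equalize the temperatures of different directions \cite{Maris,Benin,GL}. We therefore
write the directional temperature as $T(1-\theta)$, with $\theta=\theta(\br,\bn)$. In a
collision $p_3\to p_1+p_2$ the sum of $p\,\theta$ changes by
$3\gamma p_1p_2p_3(\theta+\partial^2\theta)$, where the derivative is taken along the great
circle in the collision plane. The part that does not depend on this plane is cancelled by
an $O(\gamma p^2)$ adjustment of the energy distribution. What remains is the traceless
Hessian of $\theta$, and it leads to the fourth-order collision operator known from helium
\cite{Benin,GL},
\be\label{K}
\nu K\,,\qquad K=\frac1{24}\Delta_\bn(\Delta_\bn+2)\,.
\ee
On spherical harmonics of degree $j$ the eigenvalue of $K$ is $(j-1)j(j+1)(j+2)/24$. Its
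zeros express the conservation of energy and momentum, and we call $P$ the projector on
$j\le1$. The rate $\nu$ is fixed by $\eta_{\rm 3ph}=\rho_{\rm ph}c^2/(5\nu)$, with
$\eta_{\rm 3ph}\simeq2.1\times10^{-7}\rho c^6/[(1+u)^2\gamma^2T^5]$ \cite{MMT2}, where
$\rho$ is the mass density and $u=1/3$. At unitarity $\rho\propto c^3$ and
$\gamma\propto c^{-2}$. In a trap with frequencies $\omega_i$ and central chemical
potential $\mu_0$ we thus have
\be\label{profile}
\fl\qquad c^2=c_0^2\Big(1-\sum_i\frac{r_i^2}{R_i^2}\Big),\qquad
R_i=\frac{\sqrt3\,c_0}{\omega_i},\qquad
\nu=\frac1{\tau_0}\Big(\frac{c_0}{c}\Big)^{16},
\ee
with $c_0^2=2\mu_0/(3m)$ and $\tau_0\propto\mu_0^8/T^9$. However long $\tau_0$ is, the
outer part of the superfluid is collisional.

The breathing, quadrupole and scissors modes are scaling flows. The velocity ${\bf v}$ is
linear in $\br$, the temperature follows $\rho^{2/3}$, and ideal two-fluid hydrodynamics is
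solved exactly \cite{HPS}. Let $\sigma_{ij}\cos\omega t$ be the traceless part of
$\partial_iv_j$, and let $\sigma^2=\sigma_{ij}\sigma_{ij}$. Hamilton's equations for
$cp+{\bf p}\cdot{\bf v}$ give
$d\ln(cp)/dt=-\frac13\nabla\cdot{\bf v}-n_in_j\partial_iv_j$, whereas
$d\ln T/dt=-\frac23\nabla\cdot{\bf v}$. Only the shear survives in $cp/T$, and the amplitude
of $\theta$ obeys
\ba
Z\theta=S\,,\qquad Z=L-i\omega+\nu K\,,\qquad S=\sigma_{ij}n_in_j\,,\label{kin}\\
L=c\,\bn\cdot\nabla-[\nabla c-\bn(\bn\cdot\nabla c)]\cdot\partial_\bn\,.\nonumber
\ea
The ray flow generated by $L$ preserves the measure $d\lambda=c^{-3}d^3r\,d\bn/4\pi$.
Equation (\ref{kin}) is the leading order of phonon kinetics for $T/\mu_0\to0$ at fixed
$\omega\tau_0$, and our results are statements about this equation.

The phonon stress is $-(2\pi^2T^4/15c^3)\int\theta\,n_in_j\,d\bn/4\pi$. We define the
trap-integrated viscosity ${\cal H}$ by writing the mean dissipated power as
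${\cal H}\sigma^2$, so that
\be\label{Hdef}
{\cal H}=\frac{\pi^2T^4}{15\,\sigma^2}\,W\,,\qquad W={\rm Re}\int d\lambda\,S\theta\,.
\ee
For the hydrodynamic form $\theta=S/\nu$ this is $\int\eta_{\rm 3ph}\,d^3r$. In the opposite
limit, $\omega\tau_0\to\infty$ at fixed $\omega_i/\omega$, we find
\be\label{main}
{\cal H}=\frac{\pi^4T^4}{400\,\omega_x\omega_y\omega_z}
\left[\ln(\omega\tau_0)\int\frac{d\Omega_{\bf k}}{|\hat\omega{\bf k}|}\,{\cal Q}
+O\Big(\frac1\omega\Big)\right].
\ee
Here ${\bf k}$ runs over the unit sphere,
$\hat\omega={\rm diag}(\omega_x,\omega_y,\omega_z)$, and
\be\label{Q}
{\cal Q}=\frac{2\sigma^2-4|\sigma\bN|^2+3(\bN\cdot\sigma\bN)^2}{8\sigma^2}\,,\qquad
\bN=-\frac{\hat\omega{\bf k}}{|\hat\omega{\bf k}|}\,.
\ee

To derive Eq.~(\ref{main}) we take units $c_0=\omega=1$ and define
\be
\epsilon=(\omega\tau_0)^{-1/15}\,,\qquad\beta=(\epsilon/c)^{15/4}\,,\qquad
\nu c=\beta^4\,.
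\ee
A phonon takes a time of order $c$ to cross the layer outside the level $c$, so the gas is
opaque for $c\lesssim\epsilon$. The constants in the estimates below do not depend on
$\epsilon$.

We use a stationary principle with a controlled error. Let
$\|\phi\|^2=\int d\lambda|\phi|^2$ and $\|\phi\|_+^2=\int d\lambda\,\nu\,\phi^*K\phi$. For
$Pr=0$ let $\|r\|_-^2=\int d\lambda\,\nu^{-1}r^*K^{-1}r$. The operator $Z$ is symmetric in
the bilinear form $(\phi,\psi)=\int d\lambda\,\phi(\br,-\bn)\psi(\br,\bn)$. Suppose that a
trial function $\alpha$ has a residual $r=S-Z\alpha$ with $Pr=0$. Then
$Z(\theta-\alpha)=r$, and since $L-i$ is anti-Hermitian,
$\|\theta-\alpha\|_+\le\|r\|_-$. Also
$(S,\theta)=(S,\alpha)+(\alpha,r)+(r,\theta-\alpha)$, whence
\be\label{var}
\big|\,W-{\rm Re}\,[(S,\alpha)+(\alpha,r)]\,\big|\le\|r\|_-^2\,.
\ee
As usual, $\theta$ is defined as a limit of Galerkin (moment) approximations with
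$Z\to Z+\Gamma_0$, and $\Gamma_0\to0^+$ at the end. The regulator adds terms that vanish
with $\Gamma_0\|\alpha\|^2$. Near the edge our $\alpha$ will be $O(c^2)$ and annihilated by
$K$. Cutting it off at $c\sim\delta$ changes $Z\alpha$ by $O(\delta^{1/2})$ in the norm
$\|\cdot\|$, so no boundary term arises and no wall condition is used. Finally, the kernel
of $K^{-1}$ is bounded, because $\sum_jj^{-3}$ converges. Therefore
\be\label{norm}
\|r\|_-^2\lesssim\int_0^1\frac{dc}{c}\,\beta^{-4}\sup\Big(\int d\bn\,|r|\Big)^2,
\ee
with the supremum taken over the level surface of $c$. It follows that $\|r\|_-=O(1)$ if
$\int d\bn|r|\lesssim\min(1,\beta^3)$.

We now examine the rays. Near the edge they have the same geometry as sound rays in a gas
giant planet \cite{deHoop}. In a thin fixed collar $c\le c_1$ we use $c$ as a coordinate,
together with surface coordinates $s$ that are constant along $\nabla c$. Let $\bN$ be the
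inward normal and $g=c|\nabla c|$, and write $\bn=v\bN+y$ with $y$ tangent. The momentum
conjugate to $s$ is $w=y/c$, and the rays are generated by
\be
\frac12\big(g^2p_c^2+c^2|w|^2\big)=\frac12\,.
\ee
Both $g>0$ and the surface metric are smooth functions of $s$ and $c^2$, so this flow is
smooth through $c=0$. The flux of $d\lambda$ through a level surface is $dA\,d^2w/4\pi$.

Under the rescaling $(c,t,s-s_0,w)\to(\delta c,\delta t,\delta^2(s-s_0),w/\delta)$ the
equations of motion depend smoothly on $\delta^2$. At $\delta=0$ they describe a flat edge:
$w$ is constant, $c=\sin(g|w|t)/|w|$, and $\bn$ turns uniformly from $\bN$ to $-\bN$ in the
time $\pi/(g|w|)$. The ray is a cycloid and crosses $c=0$ transversally. A ray that
enters the collar from inside thus reaches the edge. No ray stays in the interior, because
$L(\br\cdot\bn/c)=1/c^2$. Every ray therefore runs from the edge to the edge. We denote its
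exit data by $(s_o,w_o)$ and the time left before exit by $t_o$.

Let $\phi_+$ and $\phi_-$ solve $(L-i)\phi_\pm=S$ and vanish at entry and at exit,
respectively. They are smooth in the interior, and
\be
\phi_+-\phi_-=F_0\equiv e^{-it_o}h(s_o,w_o)\,,\qquad h=\int_{\rm ray}dt\,e^{it_o}S\,,
\ee
with $h$ smooth. Smooth dependence on $\delta$ gives three further facts.

(i) Taking $\delta=1/|w|$, we see that $|w|h$ is a smooth function of $s$, $w/|w|$ and
$1/|w|$ at large $|w|$. Integrating $S$ over the cycloid and using ${\rm tr}\,\sigma=0$,
\be\label{h}
h=-\frac{\pi\,\sigma_{ee}}{2g|w|}+O(|w|^{-2})\,,
\ee
where ${\bf e}$ is the unit tangent vector orthogonal to $w$. The leading term is even in
$w$.

(ii) Taking $\delta=c$, we see that $\phi_+/c$ is smooth in $(s,c,\bn)$ up to $c=0$, away
from $\bn=-\bN$. The same holds for $\phi_-/c$ away from $\bn=\bN$. At $c=0$ the part of
either function that is odd in $y$ equals $y\cdot\sigma\bN/g$, since $L(cy)=2gvy$ for a flat
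edge.

(iii) On the outgoing cap $v\le-1/2$,
\be\label{exit}
\fl\qquad cw_o=y+O(c^2),\qquad s_o=s+O(c^2),\qquad
gt_o=c\Big[\frac{\arcsin|y|}{|y|}+O(c^2)\Big],
\ee
where each $O(c^2)$ is $c^2$ times a smooth function of $(s,c,y)$.

The ballistic solution $\phi_+$ is not a good trial function. Refraction focuses the
outgoing part $F_0$ into a narrow beam around $-\bN$, on which $K$ is very large. We
describe the absorption of this beam by
\be
\fl\qquad F=e^{-it_o}\,\tilde h(s_o,w_o)\,,\qquad
\tilde h=e^{-\kappa\Delta_w^2}h\,,\qquad
\kappa=\frac{\epsilon^{15}}{456\,g^{20}\,t_o^{19}}\,,
\ee
where $g$ is evaluated at $s_o$ and $\Delta_w$ is the flat Laplacian in $w_o$. Since
$Lt_o=-1$, we have exactly
\be\label{BF}
(L-i)F=-\frac{\epsilon^{15}}{24\,(gt_o)^{20}}\,\Delta_w^2F\,.
\ee
The kernel of $e^{-\kappa\Delta_w^2}$ decreases rapidly and has width
$\kappa^{1/4}\sim\beta/c$. Moreover $1/|w|$ is locally integrable in the plane. From (i),
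\be\label{smooth}
|\partial_w^k\tilde h|\lesssim(1+\kappa^{1/4}+|w|)^{-1-k}\,.
\ee
The odd part of $h$ decays one power faster and has zero mean on disks, so the odd part of
$\tilde h$ obeys Eq.~(\ref{smooth}) with one more power. Integrating
$\partial_\kappa\tilde h=-\Delta_w^2\tilde h$ also gives
\be\label{diff}
|\tilde h-h|\lesssim\kappa\,(1+|w|)^{-5}\,,\qquad
\int d^2w\,|\tilde h-h|\lesssim\kappa^{1/4}\,.
\ee

For $c\ge\epsilon$ introduce the angular scale $\ell=c+\beta+|y|$ on the cap. By
Eq.~(\ref{smooth}), $F=O(c/\ell)$. Each derivative with respect to $cw_o$ costs a factor
$1/\ell$, while $\partial/\partial s_o$ and $t_o\partial/\partial t_o$ cost a factor of
order one. On the cap $\Delta_\bn=\Delta_y-(y\cdot\partial_y)^2-y\cdot\partial_y$, and
Eq.~(\ref{exit}) gives
\be\label{chain}
\fl\qquad\partial_y=[1+O(c^2)]\frac{\partial}{\partial(cw_o)}
+O(c^2)\frac{\partial}{\partial s_o}
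+O(|y|+c^2)\,t_o\frac{\partial}{\partial t_o}\,,
\ee
with smooth coefficients. Thus $24KF$ equals $c^{-4}\Delta_w^2F=O(c/\ell^5)$ up to terms
smaller by $\ell^2$, and $gt_o=c[1+O(\ell^2)]$. The leading term of $\nu KF$ cancels
Eq.~(\ref{BF}), leaving
\be\label{ZF}
ZF=O(\beta^4\ell^{-3})\,.
\ee
The part of $ZF$ that is odd in $y$ is smaller by a factor $c/\ell$. Indeed, the $O(c^2)$
terms in Eqs.~(\ref{exit}) and (\ref{chain}) contribute at most $c^2/\ell^2$ times the bound
(\ref{ZF}). All the other operations are even, and the odd part of $\tilde h$ carries an
extra $c/\ell$.

Let $\chi(c,v)$ be a smooth cutoff, equal to one for $v\le-3/4$ and $c\le c_1/2$, and to
zero if $v\ge-1/2$ or $c\ge c_1$. Let $\zeta=\zeta(c/\epsilon)$ rise smoothly from zero at
$c=\epsilon$ to one at $c=2\epsilon$. Our first trial function is $\alpha_0=\zeta\psi$, with
\be\label{psi}
\psi=\phi_++\chi(F-F_0)=(1-\chi)\phi_++\chi\phi_-+\chi F\,.
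\ee
Where $\chi=1$ we have $Z\psi-S=\nu K\phi_-+ZF$, and where $\chi=0$ we have
$Z\psi-S=\nu K\phi_+$. In between, $\ell\sim1$, $L\chi=O(1/c)$, and $F-F_0=O(c\beta^4)$ by
Eq.~(\ref{diff}). Setting $\ell=1$ off the cap, we obtain $Z\psi-S=O(\beta^4\ell^{-3})$ for
all $c\ge\epsilon$. Its odd part is $O(c\beta^4\ell^{-4})$, because $K$ annihilates the
leading odd part of $\phi_\pm$ found in (ii).

The residual of $\alpha_0$ is
\be\label{r0}
r_0=(1-\zeta)S-\zeta\,(Z\psi-S)-(L\zeta)\,\psi\,.
\ee
The last term is $O(1)$ and is supported at $c\sim\epsilon$. Its odd part is a multiple of
$v\,y\cdot\sigma\bN$, which has $j=2$, plus $O(c)$. Since
$\int d^2y\,\ell^{-3}\lesssim1/\beta$, we find $\int d\bn|r_0|\lesssim\min(1,\beta^3)$, as
required. However, $Pr_0$ does not vanish. Writing $Pr_0=q_0+q_Nv+q_\parallel\cdot y$, we
have shown that
\be\label{q}
|q_0|+|q_N|\lesssim\beta^3\,,\qquad|q_\parallel|\lesssim c\beta^3\,,
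\ee
and these functions vanish outside $\epsilon\le c\le c_1$. The same bounds hold after any
number of derivatives $\partial_s$ and $c\,\partial_c$.

The moments (\ref{q}) are the heat and the momentum left by the absorbed phonons, and the
normal fluid has to carry them away. Consider $\phi=A+\bb\cdot\bn+\Pi\,(3v^2-1)$, with
coefficients that depend on position. In the collar, $L$ equals
$g[v\,\partial_c-(1-v^2)c^{-1}\partial_v]$ plus $c$ times a smooth first-order operator in
$s$ and $\bn$. The three moments of $Z\phi$ are then
\ba
(PZ\phi)_0=\frac g3\,c^2\partial_c\frac{b_N}{c^2}+\{-iA+O(c)\,\bb\}\,,\nonumber\\
(PZ\phi)_N=g\,\partial_cA+\frac{4g}5\,c^3\partial_c\frac{\Pi}{c^3}
+\{-ib_N+O(c)(A,\Pi)\}\,,\label{moments}\\
(PZ\phi)_\parallel=-ib_\parallel+\{O(c)(A,\Pi)\}\,,\nonumber
\ea
where $O(c)$ may include one derivative $\partial_s$.

Define $M_k=\max(c,\epsilon)^k\min(c^2/\epsilon^2,\beta^3)$. We say that a source supported
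in the collar has order $k$ if $q_0,q_N=O(M_k)$ and $q_\parallel=O(M_{k+1})$, together with
all their derivatives $\partial_s$ and $c\,\partial_c$. The source (\ref{q}) has order zero.
For a source of order $k\le7$ we solve Eqs.~(\ref{moments}) without the braces, by taking
\ba
b_N=-3c^2\int_c^{c_1}\frac{q_0\,dc'}{g\,c'^2}\,,\qquad b_\parallel=iq_\parallel\,,\qquad
\Pi=\Pi_0(s)\,\zeta'(c/\epsilon)\,,\nonumber\\
A=\int_0^c\Big[\frac{q_N}{g}-\frac45\,c'^3\partial_{c'}\frac{\Pi}{c'^3}\Big]dc'\,.
\label{step}
\ea
Because $\int c^3\partial_c(\Pi/c^3)\,dc=-3\int\Pi\,dc/c$, we can choose
$\Pi_0=O(\epsilon^{k+1})$ so that $A(c_1)=0$. For $c>\epsilon$ we may then integrate $A$
from $c_1$ instead, and since $\beta^3\propto c^{-45/4}$ all the coefficients in
Eq.~(\ref{step}) are $O(M_{k+1})$. The terms in braces form a new source of order $k+1$.
Furthermore $\|\phi\|_+=O(1)$ and $(1-P)Z\phi=O(M_{k+1}/c)$, which is
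$O(\min(1,\beta^3))$. After eight steps the remaining source $q=q_0+{\bf q}\cdot\bn$
satisfies
\be\label{rem}
\|q\|^2+\|c^2\nabla q\|^2\lesssim\int\frac{dc}{c^2}\,M_8^2\lesssim\epsilon^{15}\,.
\ee
The iteration also preserves the property that $q_0/c^3$ and ${\bf q}/c^2$ are smooth
functions of $\br$ up to the edge.

We remove this remainder exactly with $\phi_*=A+\bb\cdot\bn$, by solving the equations of
second sound in the whole cloud,
\be\label{second}
-iA+\frac13\,c^3\,\nabla\cdot(c^{-2}\bb)=q_0\,,\qquad-i\bb+c\nabla A={\bf q}\,.
\ee
With $A=c^3\tilde A$, elimination of $\bb$ gives $(1-{\cal D})\tilde A$ equal to a smooth
function, where ${\cal D}=-\frac13c^{-3}\nabla\cdot c^5\nabla+\sum_iR_i^{-2}$. This operator
is symmetric for the weight $c^3$ and does not raise the degree of a polynomial. It thus has
a basis of polynomial eigenfunctions. Comparison of its quadratic form with that of a
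spherical trap shows that the eigenvalues grow at least linearly with the degree. If none of
them equals one, the expansion in this basis gives smooth $\tilde A$ and $\bb/c^2$, with
$\|\phi_*\|\lesssim\|q\|$. Equations (\ref{second}) determine the divergence and the curl of
$\bb$. The interior elliptic estimate on balls of radius proportional to $c^2$ then gives
$\|cL\phi_*\|\lesssim\|q\|+\|c^2\nabla q\|$. By Eq.~(\ref{rem}),
\be\label{star}
\|(1-P)Z\phi_*\|_-^2\lesssim\epsilon^{-15}\|cL\phi_*\|^2=O(1)\,.
\ee
If one is an eigenvalue, $q$ must first be made orthogonal to finitely many modes. We do
this by adding to $\phi_*$ fixed, compactly supported $j=2$ functions with amplitudes
$O(\epsilon^{15/2})$, which leaves $\|(1-P)Z\phi_*\|_-$ bounded. It is possible because such
functions couple to the shear of the velocity $c\bb$, and no mode is shear free. A
shear-free field is a polynomial, whereas $c\bb$ is $c^3$ times a nonzero polynomial.

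Let $\alpha$ be the sum of $\alpha_0$, the eight correctors and $\phi_*$. Its residual obeys
$Pr=0$ and $\|r\|_-=O(1)$, and it remains to evaluate the two terms in Eq.~(\ref{var}). By
(ii) and Eq.~(\ref{psi}), $\|\alpha-\zeta\chi F\|_+=O(1)$, so only the beam could make
$(\alpha,r)$ large. The reversal of $\bn$ pairs the beam with incoming directions. There
$r=O(\beta^3)$ pointwise, apart from the part due to $\phi_*$, which contributes
$O(\epsilon^{15/2}\|\zeta\chi F/c\|)=O(\epsilon^6)$. As $\int d\bn|\chi F|\lesssim c$, we get
\be
|(\alpha,r)|\lesssim1+\int_\epsilon^1\beta^3\,\frac{dc}{c}=O(1)\,.
\ee

In $(S,\alpha)$ only the $j=2$ parts of the correctors contribute, and they give $O(1)$. By
Eq.~(\ref{diff}), the term $\chi(F-F_0)$ gives at most a constant times
$\int_\epsilon^1\beta\,dc/c=O(1)$. For the last term we use
${\rm Re}(S\phi_+)=\frac12L|\phi_+|^2$ and integrate by parts:
\be
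W=-\frac12\int d\lambda\,(L\zeta)\,|\phi_+|^2+O(1)\,.
\ee
This is the net outward flux of $\frac12|\phi_+|^2$, averaged over the levels
$\epsilon\le c\le2\epsilon$. There $\phi_+=F_0+O(\epsilon)$ on the outgoing cap and
$\phi_+=O(\epsilon)$ elsewhere, while $|w|\le1/c$. Equation (\ref{h}) now gives
\be\label{W}
\fl\qquad W=\frac1{8\pi}\oint dA\int_{|w|<1/\epsilon}d^2w\,|h|^2+O(1)
=\frac{\pi^2}{16}\ln\frac1\epsilon\oint\frac{dA}{g^2}\,\overline{\sigma_{ee}^2}+O(1)\,,
\ee
where the bar is the average over tangent directions ${\bf e}$. This average equals
$\sigma^2{\cal Q}$. With $r_i=R_ik_i$ on the edge,
$dA/g^2=9\,d\Omega_{\bf k}/(\omega_x\omega_y\omega_z|\hat\omega{\bf k}|)$. Inserting
$\ln(1/\epsilon)=\frac1{15}\ln(\omega\tau_0)$ and using Eq.~(\ref{Hdef}), we obtain
Eq.~(\ref{main}).

The logarithm has a simple origin. A phonon that turns back where the speed of sound is
$c$ acquires a relative energy shift proportional to its flight time, hence to $c$. The flux
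of such phonons is proportional to $dc/c^3$. Every octave of depth between the opaque layer
and the center therefore dissipates the same power. A local viscosity
$\eta_{\rm 3ph}/(1+\omega^2/\nu^2)$ misses this, and would give
${\cal H}\propto T^4(\omega\tau_0)^{1/16}$.

We turn to the consequences, keeping only the logarithm. Its coefficient in
Eq.~(\ref{main}) contains neither $\gamma$, nor the atom number, nor the Bertsch parameter
$\xi$. In a spherical trap of frequency $\omega_0$ the mean of ${\cal Q}$ is $2/15$, and
${\cal H}\simeq(\pi^5/750)(T/\omega_0)^4\ln(\omega\tau_0)$. For $\omega_z\ll\omega_\perp$
the normal is radial and $\int d\Omega_{\bf k}/|\hat\omega{\bf k}|=2\pi^2/\omega_\perp$. The
mean of ${\cal Q}$ is then $11/48$ for the breathing mode,
$\sigma\propto{\rm diag}(1,1,-2)$, and $3/32$ for the radial quadrupole,
$\sigma\propto{\rm diag}(1,-1,0)$. Hence
\be\label{cigar}
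{\cal H}_B\simeq\frac{11\pi^6}{9600}\,\frac{T^4}{\omega_\perp^3\omega_z}\ln(\omega\tau_0)\,,
\qquad\frac{{\cal H}_B}{{\cal H}_Q}\to\frac{22}9\,.
\ee
No single scalar viscosity describes both modes. If Eq.~(\ref{ball}) is evaluated at the
center and multiplied by the volume of the cloud, it reproduces ${\cal H}_B$ for
\be
a\simeq\frac{11\pi^3}{1024}\,R_\perp\ln(\omega\tau_0)\simeq0.33\,R_\perp\ln(\omega\tau_0)\,.
\ee
This determines the length that was fitted in Ref.~\cite{MMT1}. It is proportional to the
radius, as anticipated there, but it grows on cooling and depends on the mode.

For $N_a$ atoms, the amplitude damping rates are
$\Gamma_B={\cal H}_B/(3mN_a\langle x^2\rangle)$ and
$\Gamma_Q={\cal H}_Q/(mN_a\langle x^2\rangle)$. Their ratio $\Gamma_Q/\Gamma_B$ tends to
$27/22$, instead of the hydrodynamic value $3$. With
$T_F=(3N_a\omega_\perp^2\omega_z)^{1/3}$ and
$m\langle x^2\rangle=\sqrt\xi\,T_F/(4\omega_\perp^2)$,
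\be
\frac{\Gamma_B}{\omega_\perp}\simeq\frac{11\pi^6}{2400\sqrt\xi}
\Big(\frac T{T_F}\Big)^4\ln(\omega\tau_0)\,.
\ee

The entropy of the cloud is also governed by its surface. The entropy density has the form
$(mT)^{3/2}f(\mu/T)$. The function $f$ falls as $(\mu/T)^{-3/2}$ in the phonon region and
exponentially in the dilute gas, so it is integrable. The total entropy thus comes from the
shell $|\mu|\lesssim T$ and is proportional to $T^{5/2}$. The ratio of ${\cal H}$ to the
entropy scales as $T^{3/2}\ln(T_b/T)$, where $T_b$ is the temperature at which
$\omega\tau_0=1$. This replaces the linear law of Refs.~\cite{MMT1,MMT2}.

These results have definite limits. The opaque layer must lie within the phonon region,
$T\ll\mu_0\epsilon^2$, which amounts to $T\gg\omega^{2/3}\mu_0^{1/3}$. They therefore
concern large clouds, and do not extend to $T\to0$ at fixed atom number. The fermionic
corona is absent from Eq.~(\ref{kin}). Power counting suggests that its finite heat capacity
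gives relative corrections of order $(T/\mu_0\epsilon^2)^{1/2}$, but this estimate is not
part of the derivation above. We have bounded the constant that accompanies the logarithm
without computing it, and it matters in present traps. For the cloud considered in
Ref.~\cite{MMT1}, at $T=0.05\,T_F$, one has $\epsilon\approx0.5$ and $T\sim\omega$, so we
make no comparison with those data. Finally, for $\gamma<0$ the four-phonon relaxation time
also scales as $\mu^8/T^9$. We expect Eq.~(\ref{main}) to hold in that case too, but our
treatment of the absorbed beam uses the form of $K$, and the extension remains to be shown.

\end{document}
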